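\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\K}{\mathbb K}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bG}{\mathbb G}
\newcommand{\bI}{\mathbb I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fX}{\mathfrak X}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
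\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\begin{center}\Large\bf
HIGHER LIE SUPERGROUPOIDS vs.\\[6pt]
SUPER HARISH-CHANDRA PAIRS:\\[6pt]
AN EQUIVALENCE AT EVERY LEVEL
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Lie supergroups are equivalent to super Harish-Chandra pairs. I extend this
theorem to Lie supergroupoids over arbitrary supermanifolds, to Lie
$n$-supergroups, and in general to all geometric $n$-stacks on supermanifolds.
The result holds for every finite $n$, in the smooth, real analytic and
holomorphic settings. The pair attached to a superstack consists of an ordinary
vector bundle stack $V$ and a homogeneous action of $B\bG$ on $V[-1]$, where
$\bG$ is the formal additive group. Both the functor and its quasi-inverse are
explicit. For groups one recovers the usual equivalence. For Lie
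$n$-supergroups the action is built in at most $\lfloor n/2\rfloor+1$ steps from
vector fields on an ordinary stack.
\end{abstract}

\tableofcontents

\section{Introduction}

Three ordinary objects govern a Lie supergroup $G$: the reduced Lie group $G_0$,
the $G_0$-module $\fg_1$ of odd tangent vectors at the unit, and the quadratic
map $\sigma:\fg_1\to\mathrm{Lie}(G_0)$ given by $\sigma(y)=\frac12[y,y]$. They
satisfy
\begin{equation}\label{eq:axioms}
 \sigma(g.y)=\Ad(g)\,\sigma(y),\qquad \sigma(y).y=0 .
\end{equation}
By polarization, such a triple is the same as a super Harish-Chandra pair. That
$G\mapsto(G_0,\fg_1,\sigma)$ is an equivalence goes back to Kostant
\cite{kostant} and Koszul \cite{koszul} in the smooth case, and to Vishnyakova
\cite{vis} in the holomorphic one. Gavarini \cite{ga} treated the smooth,
analytic and holomorphic cases together, with two explicit quasi-inverses defined
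through functors of points. The theorem is also known for algebraic supergroups
over fields \cite{cf,mas} and, under splitting assumptions, over rings
\cite{ga-aff,ms}. It further holds for locally algebraic group superschemes
\cite{mz}, over complete fields \cite{hmt}, and for locally convex Lie
supergroups \cite{schuett}.

These works vary the underlying geometry, but they all deal with groups.
Supergeometry also uses supergroupoids \cite{mehta}, superstacks \cite{cv} and
higher supergroups \cite{huerta}, and I know of no Harish-Chandra theorem for
them. The definition cannot simply be copied. A holomorphic supermanifold is a
groupoid with identity arrows only, and it is not determined by its reduced
manifold and its odd tangent bundle. A Lie $2$-supergroup may have a trivial
reduced group and still carry a nonzero ternary bracket
(Example~\ref{ex:cubic}).

All these objects define \emph{Lie superstacks}, that is, geometric stacks on
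supermanifolds, of some level $n$. In this paper I prove a Harish-Chandra theorem
for every Lie superstack.

The starting point is a way of reading \eqref{eq:axioms}. The two identities say
that $y\mapsto\exp(t\sigma(y))$ is a one-parameter group of automorphisms of the
identity of the stack $[\fg_1/G_0]$. This is an action of $B\bG$ on that stack,
where $\bG$ is the formal additive group with coordinate $t$. The map $\sigma$ is
quadratic exactly when the action is homogeneous, with $y$ of weight $1$ and $t$
of weight $-2$.

Now let $X$ be any Lie superstack. Discard all products of two odd coordinates,
and regard the odd coordinates as ordinary linear ones. This gives an ordinary
vector bundle stack $V$ over the reduced stack $Y$. Let $V[-1]=Y\times_VY$ be the
derived self-intersection of the zero section. For $X=BG$ one has
$V=B(G_0\ltimes\fg_1)$ and $V[-1]=[\fg_1/G_0]$. I therefore call \emph{super
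Harish-Chandra pair} a vector bundle stack $V$ with a homogeneous action of
$B\bG$ on $V[-1]$. The main result, Theorem~\ref{thm:main}, is an equivalence of
$\infty$-categories
\[
 \Phi:\ \{\text{Lie superstacks of level }n\}\ \xrightarrow{\ \simeq\ }\
 \{\text{super Harish-Chandra pairs of level }n\}
\]
for every $n\ge0$, with no connectedness, splitting or Stein hypothesis. The pair
$\Phi(X)$ is the even part of the stack of maps $B\Gamma\to X$. Here $\Gamma$ is
the formal supertranslation group of dimension $1|1$, and the action comes from
its centre $\bG$. As in \cite{ga}, the quasi-inverse $\Psi$ is given by a functor
of points.

When $X$ has an atlas without odd coordinates, $V[-1]$ is an ordinary stack. This
covers all Lie $n$-supergroups. For supergroupoids over an ordinary manifold the
pair reduces to \eqref{eq:axioms} (Theorem~\ref{thm:groupoids}), and the case of
a one-point base is the equivalence of \cite{ga}.

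\smallskip
Two comments concern the sources and the scope of the argument.

\emph{(a)} The definition of $\Phi$ is modelled on \v Severa's differentiation of
simplicial manifolds \cite{severa}, on the $B\mathbb G_a\rtimes\mathbb G_m$-action
on formal loop spaces of Ben-Zvi and Nadler \cite{bzn}, and on the super loops of
Stolz and Teichner \cite{st}. The link between odd brackets and quadrics is
discussed in \cite{kapranov}. Exchanging parity for cohomological degree along a
weight grading is the familiar device of shearing. Cohesive functors and the cone
of a small extension come from derived deformation theory
\cite{manetti,pridham-def,lurie-fmp}, and $\Sing$ comes from \cite{mv}.
Lemma~\ref{lem:descent} is an elementary relative of descent for formal moduli
problems \cite{gr}.

\emph{(b)} Dimensions and levels are finite throughout, and characteristic zero
is used in the proofs. I make no claim about untruncated $\infty$-groupoids.

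\smallskip
Section~\ref{sec:prel} sets up stacks and their functors of points.
Section~\ref{sec:Phi} defines the pairs and the functor $\Phi$.
Section~\ref{sec:interlude} proves a lifting theorem and a descent theorem for
pairs. The functor $\Psi$ appears in Section~\ref{sec:Psi}, and the equivalence is
proved in Section~\ref{sec:equiv}. Section~\ref{sec:cases} makes it explicit for
groups, groupoids and higher groups.

\section{Preliminaries}\label{sec:prel}

The word ``regular'' means smooth or real analytic if $\K=\mathbb R$, and
holomorphic if $\K=\mathbb C$. A \emph{domain} is an open subset $U$ of some
$\K^p$, and $\cO=\cO_U$ is its sheaf of regular functions. Manifolds need not be
Hausdorff or second countable. These conditions concern reduced objects only, so
they can be imposed afterwards on both sides of our equivalence.

A \emph{stack} is a sheaf of spaces, and all limits and colimits are
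$\infty$-categorical. ``Epimorphism'' means effective epimorphism, that is, a map
which is locally surjective on $\pi_0$. We use universality of colimits, descent
and effectivity of groupoid objects \cite[\S6.1]{htt}. Equivalences of sheaves on
a domain are detected on stalks \cite[\S7.2]{htt}. An action of a group object
$H$ on $P$ is the same as a map $P/H\to BH$ with fibre $P$ \cite{nss}.

\subsection{Lie superstacks and vector bundle stacks}

We use two sites, whose objects we call \emph{charts}. The first consists of the
superdomains $T=U\times\K^{0|q}$. The second consists of the trivial vector
bundles $W=U\times\K^q$, with regular bundle maps. In both, the covers are the
open covers of $U$, and a submersion is a map locally isomorphic to a projection.

\begin{definition}
A stack on either site has \emph{level $-1$} if it is a disjoint union of charts.
It has \emph{level $0$} if it is a supermanifold, respectively a vector bundle
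over a manifold. Its \emph{atlases} are then the surjective submersions onto it
from objects of level $0$.

For $n\ge1$, a stack $X$ has \emph{level $n$} if it has an \emph{atlas} in the
following sense: an epimorphism $M\to X$, with $M$ of level $0$, such that for
every chart $T\to X$ the stack $M\times_XT$ has level $n-1$ and has an atlas
mapping submersively to $T$. A map of stacks of finite level is a
\emph{submersion} if its base change to any chart has finite level and has an
atlas mapping submersively to that chart.

Stacks of finite level are called \emph{Lie superstacks} on the first site, and
\emph{VB-stacks} on the second. \hfill$\diamondsuit$
\end{definition}

This is the usual inductive notion of geometric stack, and level $n$ implies
level $n+1$. Its standard formal properties are the following; see
\cite[\S\S1.3.3--1.3.4]{hag} and \cite[\S1.2]{pridham}.
\begin{itemize}
\item[(S1)] Submersions are stable under composition and base change.
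\item[(S2)] For $n\ge1$, the \v Cech nerves of atlases of stacks of level $n$ are
the groupoid objects $X_\bullet$ with $X_0$ of level $0$, all $X_p$ of level
$n-1$, and submersive face maps.
\item[(S3)] Given $f:X'\to X$, choose atlases $M\to X$ and $M'\to X'\times_XM$.
Then $f$ is a submersion, or a submersive epimorphism, if and only if $M'\to M$
is one.
\end{itemize}
Any atlas can be refined to one of level $-1$. For a stack of level $0$, an open
cover by charts has a \v Cech nerve of level $-1$. So inductions on the level may
start at $-1$.

A Lie supergroupoid is the same as a Lie superstack of level $1$ with an atlas. A
\emph{Lie $n$-supergroup} is a Lie superstack of level $n$ with an atlas
$\ast\to X$. For $n=1$ this means that $X=BG$ for a Lie supergroup $G$. The
general passage between geometric stacks and Kan simplicial objects is the
subject of \cite{pridham}; we shall not need it.

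\begin{lemma}\label{lem:pullback}
Let $F$ be a colimit-preserving functor from stacks on either site to an
$\infty$-topos. Assume that on charts it preserves binary products and pullbacks
of open embeddings. Then it preserves pullbacks of submersions.
\end{lemma}

\begin{proof}
First take a submersion $X'\to T$ and a map of charts $T'\to T$. If $X'$ is a
disjoint union of open subobjects of products $T\times T''$, the claim follows
from the hypothesis. If $X'$ has level $0$, it is the realization of a \v Cech
nerve with terms of this kind. For higher levels use the \v Cech nerve of an atlas
and induction. In both steps, universality of colimits passes the claim to the
realization.

For a general submersion $X'\to X$, the maps $F(X'\times_XT)\to F(T)$ thus form a
cartesian transformation, indexed by the charts $T\to X$. Descent gives
$F(X'\times_XT)\simeq FX'\times_{FX}FT$. Every stack over $X$ is a colimit of
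charts, so we are done.
\end{proof}

Consider a map of superdomains
$(x,\vartheta)\mapsto(f(x)+\cdots,\,a(x)\vartheta+\cdots)$, where the dots have
order at least two in $\vartheta$. It determines the bundle map
$(x,v)\mapsto(f(x),a(x)v)$. Extending by colimits, we get the
\emph{linearization} functor $\lambda$ from stacks on the first site to stacks on
the second. Likewise $U\times\K^q\mapsto U$ extends to the \emph{base} functor
$V\mapsto Y$, which comes with a zero section $Y\to V$. The base of $\lambda X$ is
the reduced stack of $X$.

\begin{lemma}\label{lem:lambda}
Linearization and base preserve levels, atlases, submersions and pullbacks of
submersions. A map $f$ of Lie superstacks is a submersion, or a submersive
epimorphism, whenever $\lambda f$ is one.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:pullback} covers the pullbacks. The other claims hold at level $0$
by the inverse function theorem. They follow in general by induction, from (S2)
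and (S3).
\end{proof}

\subsection{Test spaces}

We replace Weil superalgebras by differential graded ones. Complexes carry a
cohomological \emph{degree}, a \emph{parity} and an integer \emph{weight}. The
differential preserves parity and weight. Exchanging $a$ and $b$ costs the sign
$(-1)^{\deg a\deg b+|a||b|}$. The words ``even'' and ``odd'' always refer to
parity, and $I(w)$ denotes $I$ placed in weight $w$.

\begin{definition}
A \emph{test algebra} on a domain $U$ is a sheaf $A=\cO\oplus\fm$ of commutative
dg $\cO$-algebras in degrees $\le0$, where $\fm$ is a nilpotent dg ideal. The pair
$(U,A)$ is a \emph{test space}. A morphism $(U,A)\to(U',A')$ consists of a regular
map $f:U\to U'$ and a homomorphism $f^{-1}A'\to A$ of dg $\K$-algebras which
preserves all gradings. We require that it send the coordinates of $U'$ to $f+\nu$
with $\nu$ in $\fm$, and each $g\in\cO_{U'}$ to the finite Taylor expansion of
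$g(f+\nu)$. Covers are the open covers of $U$. \hfill$\diamondsuit$
\end{definition}

To get a small site we bound the cardinality of stalks by the continuum. Stacks on
this site are called \emph{test stacks}. For a test stack $P$ we write $P[A]$ for
the sheaf $U'\mapsto P(U',A|_{U'})$ on $U$. The functors $P\mapsto P[A]$ preserve
limits and colimits, and jointly detect equivalences. Maps of test algebras on a
fixed $U$ will always be $\cO$-linear.

We call $P$ \emph{invariant} if $P[-]$ inverts quasi-isomorphisms. This property
is stable under limits and colimits. We put $P^{\rm ev}[A]=P[A_{\rm even}]$, and
call $P$ \emph{even} if $P^{\rm ev}\to P$ is an equivalence. Thus even stacks are
just stacks on the purely even test spaces, and $(-)^{\rm ev}$ is right adjoint to
their inclusion.

Let $\nabla_n$ be the algebra of polynomial forms on the $n$-simplex. Recall from
\cite{bg} that $\K\to\nabla_n$ is a quasi-isomorphism, and that each simplicial
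vector space $\nabla^k_\bullet$ is contractible. Hence, for a complex $C$, the
simplicial space $Z^0(C\otimes\nabla_\bullet)$ is a model of $\Omega^\infty C$,
with $\pi_i=H^{-i}(C)$. Put
\[
 A^{\Delta^n}=\tau^{\le0}(A\otimes\nabla_n),\qquad
 P^{(n)}(U,A)=P(U,A^{\Delta^n}),\qquad \Sing P=|P^{(\bullet)}| .
\]
The functor $\Sing$ preserves colimits and finite products. If $A$ lies in degree
$0$, then $A^{\Delta^n}=A$.

\begin{lemma}\label{lem:sing}
If $Q$ is invariant, then $\Map(P'\times\Sing P,Q)\to\Map(P'\times P,Q)$ is an
equivalence for all $P$ and $P'$.
\end{lemma}

\begin{proof}
Call two maps $P_1\to P_2$ homotopic if they are the two endpoints of a map
$P_1\to P_2^{(1)}$. Both endpoint maps $Q^{(1)}\to Q$ are inverse to the
equivalence $Q\to Q^{(1)}$. So $\Map(-,Q)$ identifies homotopic maps. We have
$(A^{\Delta^1})^{\Delta^n}=\tau^{\le0}(A\otimes\nabla_1\otimes\nabla_n)$.
Therefore the linear contraction of $\Delta^n$ to a vertex shows that
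$P'\times P\to P'\times P^{(n)}$ is a homotopy equivalence. Now take the colimit
over $n$.
\end{proof}

Let $U\subset\K^p$ be a domain and $C$ a finite-dimensional complex in degrees
$\le0$. Write $\Sym^{\le k}C$ for $\Sym C/\Sym^{>k}C$, and set
\[
 h(U;C)=\operatorname{colim}_k\,(U,\cO\otimes\Sym^{\le k}C),\qquad
 \bA(U;C)=\Sing h(U;C).
\]
We omit $U$ when it is a point, and we may list a basis in place of $C$. With
$\Hom$ denoting the complex of maps which preserve parity and weight,
\begin{equation}\label{eq:points}
 \bA(U;C)[A]\simeq\{\text{regular maps to }U\}\times
 \Omega^\infty\Hom(\K^p\oplus C,\fm).
\end{equation}
For invariant $Q$, Lemma~\ref{lem:sing} gives
\begin{equation}\label{eq:yoneda}
\begin{aligned}
 \Map(\bA(U;C),Q)&\simeq\lim\nolimits_kQ(U,\cO\otimes\Sym^{\le k}C),\\
 Q^{\bA(C)}[A]&\simeq\lim\nolimits_kQ[A\otimes\Sym^{\le k}C],
\end{aligned}
\end{equation}
where the exponent denotes the internal mapping stack.

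\subsection{Cohesive stacks}

\begin{definition}
An invariant stack $P$ is \emph{cohesive} if
$P[A\times_{A''}A']\to P[A]\times_{P[A'']}P[A']$ is an equivalence whenever
$A\to A''$ is surjective. \hfill$\diamondsuit$
\end{definition}

Limits and disjoint unions of cohesive stacks are cohesive. So is $\bA(U;C)$, by
\eqref{eq:points}.

Let $P$ be cohesive and $y\in P(U,\cO)$. For a complex $I$ of $\cO$-modules in
degrees $\le0$, let $P_y(I)$ be the fibre of $P[\cO\oplus I]\to P[\cO]$ at $y$,
where $I^2=0$. Cohesiveness shows that $P_y$ turns short exact sequences into
fibre sequences. In particular $P_y(I)\simeq\Omega P_y(I[1])$. The $P_y(I[k])$
therefore form a sheaf of spectra $T_yP(I)$, which is an exact functor of $I$.

A \emph{filtered algebra} will be a cosimplicial commutative dg $\cO$-algebra
$A^\bullet=\cO\oplus\fm^\bullet$ in degrees $\le0$, with cosimplicial dg ideals
$\fm=F^1\supset F^2\supset\cdots$ such that $\fm F^k\subset F^{k+1}$. Put
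\[
 P_k=\Tot P[A^\bullet/F^{k+1}],\qquad
 P\langle A^\bullet\rangle=\lim\nolimits_kP_k,\qquad
 T_y^k=\Tot T_yP(\gr^kA^\bullet).
\]
We call the $T^k_y$ the \emph{layers}. For a cosimplicial complex $C^\bullet$,
let $H(C^\bullet)$ be the cohomology of its normalized total complex.

\begin{lemma}\label{lem:tower}
(a) Over each local section $y$ of $P_0=P[\cO]$ there are natural fibre sequences
\[ P_k\longrightarrow P_{k-1}\longrightarrow\Omega^\infty(T^k_y[1]). \]
Hence a map of filtered algebras which is an equivalence on all layers induces an
equivalence on $P\langle-\rangle$.

(b) Let $C^\bullet$ have finite-dimensional normalization. Then
$\Tot T_yP(I\otimes C^\bullet)$ is, naturally, an exact functor of the total
complex of $C^\bullet$. Thus each basis vector of $H(C^\bullet)$, of degree $d$,
contributes a summand $T_yP(I\otimes\ell)[-d]$, where $\ell$ is a line with the
parity and weight of that vector.
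\end{lemma}

\begin{proof}
(a) Let $A\to A'$ be a surjection whose kernel $I$ satisfies $\fm I=0$. The cone
$\tilde A=A\oplus I[1]$ of $I\to A$ is a test algebra. The map $\tilde A\to A'$ is
a quasi-isomorphism, and $\tilde A/\fm=\cO\oplus I[1]$. Thus
\begin{equation}\label{eq:cone}
 A=\tilde A\times_{\cO\oplus I[1]}\cO ,
\end{equation}
functorially in $A\to A'$. Apply $P$ to these squares for
$A^p/F^{k+1}\to A^p/F^k$, and totalize.

(b) The functor $C\mapsto T_yP(I\otimes C)$ is exact, so it extends to the derived
category of finite-dimensional complexes. Being additive, it commutes with
normalization. The totalizations of $C^\bullet$ and of its image are therefore
finite limits \cite[\S1.2.4]{ha}, and exact functors preserve these.
\end{proof}

We shall apply (b) to symmetric powers. If $C^\bullet$ has finite-dimensional
normalization, so has each $\Sym^kC^\bullet$. In characteristic zero the
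Eilenberg--Zilber theorem gives an isomorphism of algebras
\begin{equation}\label{eq:EZ}
 H(\Sym C^\bullet)\cong\Sym H(C^\bullet).
\end{equation}

\subsection{The functorial point of view}

For charts $T=U\times\K^{0|q}$ and $W=U\times\K^q$, put
\[ \ul T=\bA(U;\vartheta_1,\dots,\vartheta_q),\qquad
   \ul W=\bA(U;v_1,\dots,v_q). \]
Here $\vartheta_i$ is odd of weight $0$, $v_i$ is even of weight $1$, and both
have degree $0$. Taylor expansion makes these assignments functorial, and they
take open covers to colimits. So they extend to colimit-preserving functors
$X\mapsto\ul X$ and $V\mapsto\ul V$. Let $W^*$ be the sheaf of fibrewise linear
functions on $W$, placed in weight $1$.

\begin{proposition}\label{prop:points}
Let $X$ be a Lie superstack and $V$ a VB-stack with base $Y$.
\begin{itemize}
\item[(a)] $\ul X[A]$ depends only on the part of $A$ of weight $0$, and
$\ul V[A]$ only on the even parts of weights $0$ and $1$. If $A$ vanishes in
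weight $1$, then $\ul Y[A]\simeq\ul V[A]$.
\item[(b)] $\ul X(T)\simeq X(T)$ and $\ul V(U,\cO\oplus W^*)\simeq V(W)$. Both
functors are fully faithful.
\item[(c)] The sheaves of spectra $T_y\ul V(I)$ are connective.
\item[(d)] Both functors preserve pullbacks of submersions.
\item[(e)] $\ul X$ and $\ul V$ are cohesive.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) and the two formulas in (b) hold for charts and are preserved by
colimits. Together with \eqref{eq:yoneda} they give $\Map(\ul T,\ul X)\simeq X(T)$
and $\Map(\ul W,\ul V)\simeq V(W)$. Full faithfulness follows.

For $k\ge1$ the map $\ul V[\cO]\to\ul V[\cO\oplus I[k]]$ is an epimorphism when
$V$ is a chart, by \eqref{eq:points}. By colimits it is always one. So
$\ul V_y(I[k])$ is a connected sheaf, which proves (c). Part (d) is
Lemma~\ref{lem:pullback}.

We prove (e) for $X$; the proof for $V$ is the same. Let $M\to X$ be an atlas and
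$A\to A''$ a surjection. We claim that
\begin{equation}\label{eq:smooth}
 \ul M[A]\longrightarrow\ul X[A]\times_{\ul X[A'']}\ul M[A'']
\end{equation}
is an epimorphism. A section of $\ul X[A]$ comes locally from a chart $T\to X$. By
(d) we may then replace $M\to X$ by $M\times_XT\to T$. Lifting the section over
$A''$ to an atlas of $M\times_XT$, we reduce to a projection $T\times T'\to T$.
There the claim follows from \eqref{eq:points}.

Given also $A'\to A''$, put $F(X)=\ul X[A]\times_{\ul X[A'']}\ul X[A']$. The map
$F(M)\to F(X)$ is an epimorphism: lift the component over $A'$ first, and then use
\eqref{eq:smooth}. By (d) its \v Cech nerve is $F(X_\bullet)$, where $X_\bullet$
is that of $M\to X$. By induction on the level,
$\ul{X_p}[A\times_{A''}A']\simeq F(X_p)$. Taking realizations proves the pullback
condition. Invariance is preserved by colimits.
\end{proof}

\section{From Lie superstacks to super Harish-Chandra pairs}\label{sec:Phi}

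We first define the pairs, and then attach one to each Lie superstack.

\subsection{The notion of super Harish-Chandra pair}

For a VB-stack $V$ with base $Y$, set
\[ V[-1]=\ul Y\times_{\ul V}\ul Y . \]
This test stack is even and cohesive. The functor $V\mapsto V[-1]$ preserves
disjoint unions and pullbacks of submersions. For a chart $W=U\times\K^q$, formula
\eqref{eq:points} gives
\[ W[-1]\simeq\bA(U;\xi_1,\dots,\xi_q), \]
where $\xi_i$ is even, of weight $1$ and of degree $-1$. The $\xi_i$ generate an
exterior algebra $\Lambda(\xi)$. By Proposition~\ref{prop:points}(a),
\begin{equation}\label{eq:tangent}
 T_y(V[-1])(\cO(w))\simeq
 \begin{cases}
 T_y\ul Y(\cO)&\text{if }w=0,\\
 T_y\ul V(\cO(1))[-1]&\text{if }w=1,\\
 0&\text{otherwise.}
 \end{cases}
\end{equation}
Moreover $V$ can be recovered from $V[-1]$. Indeed, cohesiveness and
Proposition~\ref{prop:points}(b) give
\begin{equation}\label{eq:recover}
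 V[-1](U,\cO\oplus W^*[1])\simeq\ul V(U,\cO\oplus W^*)\simeq V(W),
\end{equation}
naturally in $V$ and in the chart $W$.

Let $\bG=\bA(t)$, where $t$ is even, of degree $0$ and of weight $-2$. It is an
abelian group under addition, so $B\bG$ is again a group.

\begin{definition}\label{def:pair}
A \emph{super Harish-Chandra pair of level $n$}, or \emph{pair} for short, is a
VB-stack $V$ of level $n$ together with an action of $B\bG$ on $V[-1]$. A
\emph{morphism} of pairs is an equivariant map $V[-1]\to V'[-1]$.
\hfill$\diamondsuit$
\end{definition}

All the stacks in this definition are even. We identify a pair with its quotient
$\cE\to\bB$, where $\bB=B^2\bG$. We call $V[-1]$ its \emph{fibre}, and write
$\Map_\bB$ for spaces of morphisms of pairs.

The stack $\bB$ is cohesive, because $\bB[A]$ is $\Omega^\infty$ of the even part
of weight $-2$ of $\fm[2]$. Every pair $\cE$ is cohesive too. Indeed, the required
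equivalences can be checked after pullback along the epimorphism $\ast\to\bB$,
where they become those for $V[-1]$.

\subsection{Super Harish-Chandra pairs from Lie superstacks}

Let $\theta$ be odd, of degree $0$ and of weight $-1$. Put $D=\bA(\theta)$, and
give $\Gamma=\bA(t,\theta)$ the group law
\begin{equation}\label{eq:law}
 (t,\theta)(t',\theta')=(t+t'+\theta'\theta,\ \theta+\theta').
\end{equation}
This is a central extension of $D$ by $\bG$. Hence $B\bG$ acts on $B\Gamma$ with
quotient $BD$. For a Lie superstack $X$ we define
\[ \Phi(X)=\big(\ul X^{B\Gamma}\big)^{\rm ev},
   \quad\text{with the action of $B\bG$ by precomposition.} \]
If $P$ is an even stack with trivial action, adjunction gives
\begin{equation}\label{eq:adj}
 \Map_\bB(P\times\bB,\Phi X)\simeq\Map(P\times BD,\ul X).
\end{equation}

Let $J^\bullet$ be the cosimplicial space of linear functions on the nerve
$D^\bullet$. Its normalization is a single line $\K\psi$, with $\psi$ odd, of
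weight $-1$ and of degree $1$.

\begin{theorem}\label{thm:Phi}
The stack underlying $\Phi(X)$ is naturally equivalent to $(\lambda X)[-1]$. Thus
$\Phi$ takes Lie superstacks of level $n$ to pairs of level $n$. It preserves
finite products, disjoint unions and pullbacks of submersions.
\end{theorem}

\begin{proof}
Let $R^\bullet$ be the cosimplicial algebra of polynomial functions on the nerve
$\Gamma^\bullet$. The Lie superalgebra of $\Gamma$ is spanned by an odd element
$Q$ and by $[Q,Q]\neq0$. So the graded dual of the coalgebra $R^1$, which is the
enveloping algebra, is the polynomial algebra $\K[Q]$. Consequently
$H(R^\bullet)=\operatorname{Ext}_{\K[Q]}(\K,\K)$ lies in weights $0$ and $-1$.
Each weight component of $R^\bullet$ has finite-dimensional normalization. The
quotient by the weights $\le-2$ is therefore a map
$R^\bullet\to\K\oplus J^\bullet$ which is an isomorphism on cohomology.

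Let $A$ be even. Filter $A\otimes R^\bullet$ by
$F^k=\sum_{a+w\ge k}\fm^a\otimes R^\bullet_{-w}$, and filter
$A\otimes(\K\oplus J^\bullet)$ in the same way. By \eqref{eq:yoneda} and
Lemma~\ref{lem:tower},
\[ \ul X^{B\Gamma}[A]\simeq\ul X\langle A\otimes R^\bullet\rangle
   \simeq\Tot\ul X[A\otimes(\K\oplus J^\bullet)]. \]
By cohesiveness, the $p$-th term on the right is the $p$-fold fibre power of
$\ul X[A\otimes\Lambda(\theta)]$ over $\ul X[A]$. These terms form the cobar
construction, whose totalization is
\[ \ul X[A]\times_{\ul X[A\otimes\Lambda(\theta)]}\ul X[A]. \]

Let $Y$ be the base of $\lambda X$. For a superdomain $X$ we have
$\ul X[A]=\ul Y[A]$ and $\ul X[A\otimes\Lambda(\theta)]=\ul{\lambda X}[A]$,
naturally in $X$. Indeed, the odd coordinates take values $v\theta$ with $v$ of
weight $1$, and products of two such values vanish. Both identities extend to all
$X$ by colimits. This proves the first claim. The others follow from
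Lemma~\ref{lem:lambda} and the properties of $V\mapsto V[-1]$.
\end{proof}

\section{Interlude: lifting and descent for pairs}\label{sec:interlude}

Let $\cE$ be a pair with fibre $E=V[-1]$. We show that charts of $V$ can locally
be made equivariant, and that $\cE$ can be reconstructed from an equivariant
atlas.

\subsection{Equivariant lifting of charts}

\begin{proposition}\label{prop:lift}
Let $W=U\times\K^q$. Locally on $U$, every map $W[-1]\to E$ is the fibre of a
morphism of pairs $W[-1]\times\bB\to\cE$.
\end{proposition}

\begin{proof}
Let $L^\bullet$ be the cosimplicial vector space whose normalization is a line
$\K u$, with $u$ even, of weight $-2$ and of degree $2$. Then $L^0=0$ and
$\bB=|\bA(L^\bullet)|$. Give
$A^\bullet=\cO\otimes\Lambda(\xi)\otimes\Sym L^\bullet$ its $\fm$-adic filtration.
Each test algebra $A$ under $A^p$ carries a tautological section of $\bB[A]$. Let
$\cE'[A]$ be the fibre of $\cE[A]$ over that section, and put
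$P_k=\Tot\cE'[A^\bullet/F^{k+1}]$. By \eqref{eq:yoneda}, the morphisms of pairs
$W[-1]\times\bB\to\cE$ form the sheaf $\lim_kP_k$ on $U$.

Since $\cE$ and $\bB$ are cohesive, $\cE'$ preserves the pullbacks
\eqref{eq:cone}. The map from $A^p$ to $\cO\oplus I[1]$ factors through $\cO$, so
$\cE'[\cO\oplus I[1]]=E[\cO\oplus I[1]]$. Hence the fibre sequences of
Lemma~\ref{lem:tower}(a) hold for the present $P_k$, with layers
$\Tot T_yE(\gr^kA^\bullet)$.

By \eqref{eq:EZ} the $k$-th layer has one summand for each monomial
$\xi_{i_1}\cdots\xi_{i_a}u^j$ with $a+j=k$. Such a monomial has weight $w=a-2j$
and degree $-w$, so its summand is $T_yE(\cO(w))[w]$. By \eqref{eq:tangent} this
summand is
\[ T_y\ul Y(\cO)\ \text{ if }a=2j,\qquad
   T_y\ul V(\cO(1))\ \text{ if }a=2j+1,\qquad 0\ \text{ otherwise.} \]
All layers are thus connective, by Proposition~\ref{prop:points}(c). So each
$P_k\to P_{k-1}$ is an epimorphism. Since $a\le q$, these maps are equivalences
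for large $k$. It follows that $\lim_kP_k\to P_1$ is an epimorphism.

The monomial $u$ does not contribute to the first layer. Hence projection to
cosimplicial degree $0$ gives $P_1\simeq E[A^0/F^2]$. By
Proposition~\ref{prop:points}(a) this sheaf is $E[A^0]$, which is the sheaf of
maps $W[-1]\to E$. Under this identification $\lim_kP_k\to P_1$ is the passage to
fibres.
\end{proof}

\subsection{Descent along atlases}

If $W\to V$ is an atlas, the map $W[-1]\to V[-1]$ need not be an epimorphism. For
$\ast\to B\K$ it is the inclusion of the origin in a line. A weaker kind of cover
is enough for our purpose.

A \emph{Koszul extension} of a test algebra $A$ is an algebra
$A\otimes\Lambda(e_1,\dots,e_r)$ with $de_i=f_i$, where the $f_i$ are even
sections of $\fm$ of degree $0$ and weight $1$. A map $P\to Q$ of invariant stacks
is a \emph{Koszul cover} if every section of every $Q[A]$ lifts to $P$, locally
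and after a Koszul extension. Koszul covers are stable under base change. A Koszul
cover followed by an epimorphism is again a Koszul cover.

\begin{lemma}\label{lem:descent}
Let $P\to Q$ be a Koszul cover with \v Cech nerve $P_\bullet$, and let $R$ be
cohesive. Then $\Map(Q,R)\simeq\Tot\Map(P_\bullet,R)$.
\end{lemma}

\begin{proof}
Call a map an \emph{$R$-equivalence} if $\Map(-,R)$ inverts it. Let
$\bA=\bA(v_1,\dots,v_r)$, and let $\bI\subset\bA$ be the image of the origin. Both
stacks are invariant.

\emph{Step 1: for every stack $S\to\bA$, the map $S\times_\bA\bI\to S$ is an
$R$-equivalence.} By universality of colimits we may assume that $S=(U,A)$ is a
test space, and that the map is given by sections $f_1,\dots,f_r$ of $\fm$. Let
\[ A^p=A\otimes\Lambda(e_i^s:1\le i\le r,\ 0\le s\le p),\qquad de_i^s=f_i,
   \qquad S_p=(U,A^p). \]
For any complex $C$, the differential
$(C\otimes\nabla_\bullet)^{-1}\to Z^0(C\otimes\nabla_\bullet)$ has contractible
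source. It is a Kan fibration, since its cokernel is the constant simplicial space
$H^0(C)$. Hence $\Sing S_\bullet$ is the \v Cech nerve of
$\Sing S\times_\bA\ast\to\Sing S$. The simplicial objects $\bA^{(\bullet)}$ and
$\bI^{(\bullet)}$ are constant, so
\begin{equation}\label{eq:koszul}
 \Sing(S\times_\bA\bI)\simeq\Sing S\times_\bA\bI\simeq|\Sing S_\bullet| .
\end{equation}
By Lemma~\ref{lem:sing} it remains to prove that $R[A]\simeq\Tot R[A^\bullet]$.

Filter $A^\bullet$ by $F^k=\sum_{2a+b\ge k}\fm^a\otimes\Lambda^b$, and give $A$
the induced filtration. In each cosimplicial degree the filtration is finite. The
graded pieces are sums of terms
\[ \fm^a/\fm^{a+1}\otimes\Sym^b\big(\K^r(1)[1]\otimes\K^{\bullet+1}\big). \]
The cosimplicial space $\K^{\bullet+1}$ has normalization
$\K\xrightarrow{\sim}\K$. By \eqref{eq:EZ} and Lemma~\ref{lem:tower}(b), only the
terms with $b=0$ contribute to the layers. So $A\to A^\bullet$ is an equivalence
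on layers, and Lemma~\ref{lem:tower}(a) applies.

\emph{Step 2.} Let $Q'=|P_\bullet|\subset Q$ be the image of $P$; it is invariant.
Consider the test spaces $S\to Q$ having a Koszul extension $S_0$ which maps into
$Q'$. They form a sieve which covers $Q$, so $Q$ is their colimit. It suffices to
show that $S'=S\times_QQ'\to S$ is an $R$-equivalence for each of them.

By Lemma~\ref{lem:sing}, $S\to Q$ extends to $\Sing S$, and $\Sing S_0$ maps into
$Q'$. By \eqref{eq:koszul} the same is true of $S\times_\bA\bI$. Thus
$S\times_\bA\bI\subset S'$, that is, $S\times_\bA\bI=S'\times_\bA\bI$. Now apply
Step~1 to both $S$ and $S'$.
\end{proof}

\begin{proposition}\label{prop:descent}
Let $\cE_0\to\cE$ be a morphism of pairs whose fibre $W[-1]\to V[-1]$ is induced
by an atlas $W\to V$. Let $\cE_\bullet$ be its \v Cech nerve. Then for every pair
$\mathcal F$,
\[ \Map_\bB(\cE,\mathcal F)\simeq\Tot\Map_\bB(\cE_\bullet,\mathcal F). \]
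\end{proposition}

\begin{proof}
The zero section of any VB-stack $V'$ induces a Koszul cover. Indeed, a section of
$\ul{V'}[A]$ comes locally from a point $(x,v)$ of a chart. In the Koszul
extension with $de=v$, this point is homotopic to $(x,0)$.

Let $M$ and $Y$ be the bases of $W$ and $V$. Factor the map of fibres as
\[ \ul M\times_{\ul W}\ul M\longrightarrow\ul M\times_{\ul V}\ul Y
   \longrightarrow\ul Y\times_{\ul V}\ul Y . \]
The second map is a base change of the epimorphism $\ul M\to\ul Y$. The VB-stack
$V'=W\times_VY$ has base $M$, and the middle term is
$\ul M\times_{\ul W}\ul{V'}$. So the first map is a base change of the zero
section of $V'$. The composite is therefore a Koszul cover.

Since $V[-1]\to\cE$ is an epimorphism, $\cE_0\to\cE$ is a Koszul cover as well.
Apply Lemma~\ref{lem:descent} with $R=\mathcal F$ and with $R=\bB$, and take
fibres.
\end{proof}

\section{From super Harish-Chandra pairs to Lie superstacks}\label{sec:Psi}

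To define the points of the superstack attached to a pair, we must first compute
the pair of a superdomain.

\subsection{The pair of a superdomain}

\begin{proposition}\label{prop:chart}
Let $T=U\times\K^{0|q}$ and $W=\lambda T$. There is a map
$\varepsilon:W[-1]\times BD\to\ul T$ with the following properties.
\begin{itemize}
\item[(a)] For every Lie superstack $X$, it induces an equivalence
$\Map(\ul T,\ul X)\simeq\Map(W[-1]\times BD,\ul X)$.
\item[(b)] Its adjoint $\varepsilon^\flat:W[-1]\times\bB\to\Phi T$ is an
equivalence of pairs.
\end{itemize}
\end{proposition}

\begin{proof}
On cohomology the map will be $\vartheta_i\mapsto\xi_i\psi$, up to sign. To define
it on cochains, note that $J^\bullet$ is, apart from parity and weight, the kernel
of the sum map $\K^{\bullet+1}\to\K$. Let $N^\bullet$ be the cone of the inclusion
of this kernel, declared odd of weight $0$. There are maps
\[ \K\vartheta\longleftarrow N^\bullet\longrightarrow\K\xi\otimes J^\bullet . \]
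The left one is a quasi-isomorphism in each cosimplicial degree. The right one is
surjective with kernel $\K^{\bullet+1}$, so it is an isomorphism on $H$. Taking
$q$ copies, we get a map of cosimplicial algebras
\begin{equation}\label{eq:eps}
 \cO\otimes\Sym(\K^q\otimes N^\bullet)\longrightarrow
 \cO\otimes\Lambda(\xi)\otimes\Sym J^\bullet .
\end{equation}
It defines $\varepsilon$ as the composite
\[ W[-1]\times BD=|W[-1]\times D^\bullet|\longrightarrow
   |\bA(U;\K^q\otimes N^\bullet)|\simeq\ul T . \]

(a) Filter the target of \eqref{eq:eps} $\fm$-adically, and the source by putting
$N^\bullet$ in filtration $2$. By \eqref{eq:yoneda} we must show that
\eqref{eq:eps} induces an equivalence on $\ul X\langle-\rangle$. By
Proposition~\ref{prop:points}(a), only weight $0$ contributes to the layers. In
weight $0$ the graded pieces of odd index vanish on both sides. In index $2k$ we
have $\cO$ tensored with the map
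\[ \Sym^k(\K^q\otimes N^\bullet)\longrightarrow
   \Lambda^k(\xi)\otimes\Sym^kJ^\bullet . \]
The class $\psi$ is odd and of degree $1$. So \eqref{eq:EZ} shows that
$H(\Sym J^\bullet)$ is the \emph{polynomial} ring $\K[\psi]$. On cohomology our
map is therefore
\[ \Lambda^k(\vartheta)\longrightarrow\Lambda^k(\xi)\,\psi^k,\qquad
 \vartheta_{i_1}\cdots\vartheta_{i_k}\longmapsto
 \pm\,\xi_{i_1}\cdots\xi_{i_k}\psi^k . \]
This is an isomorphism, and Lemma~\ref{lem:tower} gives (a).

(b) The construction is compatible with products, so it is enough to treat $T=U$
and $T=\K^{0|1}$. For $T=U$, the map $\varepsilon^\flat$ is the inclusion of the
constant maps. It is an equivalence by Theorem~\ref{thm:Phi}.

For $T=\K^{0|1}$, apply Proposition~\ref{prop:lift} to the identity of $W[-1]$.
Since $U$ is a point, we obtain an equivalence $W[-1]\times\bB\to\Phi T$. By (a)
and \eqref{eq:adj} it has the form $\Phi(c)\circ\varepsilon^\flat$, for some
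$c\in\Map(T,T)=\K$. If $c$ were $0$, this equivalence would factor through
$\Phi(\ast)$. That is impossible, because $W[-1]$ is not a point. So $c$ is
invertible, and $\varepsilon^\flat$ is an equivalence.
\end{proof}

\subsection{The functor $\Psi$}

\begin{definition}
For a pair $\cE$, let $\Psi(\cE)$ be the presheaf on superdomains given by
\[ \Psi(\cE)(T)=\Map_\bB(\Phi T,\cE). \]
By Proposition~\ref{prop:chart}(b), its value on $U\times\K^{0|q}$ is the space of
$B\bG$-invariant maps $(U\times\K^q)[-1]\to V[-1]$. \hfill$\diamondsuit$
\end{definition}

\begin{proposition}\label{prop:unit}
For every Lie superstack $X$, the natural map $X\to\Psi\Phi(X)$ is an equivalence.
\end{proposition}

\begin{proof}
Consider the composite
\[ X(T)\longrightarrow\Map_\bB(\Phi T,\Phi X)\longrightarrow
   \Map_\bB(W[-1]\times\bB,\Phi X)\simeq\Map(W[-1]\times BD,\ul X). \]
The second map is precomposition with the equivalence $\varepsilon^\flat$. Under
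$X(T)\simeq\Map(\ul T,\ul X)$, the composite is precomposition with $\varepsilon$.
It is an equivalence by Proposition~\ref{prop:chart}(a).
\end{proof}

\section{The equivalence}\label{sec:equiv}

We now show that $\Phi$ is fully faithful and essentially surjective. Both proofs
are inductions on the level.

\subsection{Full faithfulness of $\Phi$}

\begin{proposition}\label{prop:ff}
For all Lie superstacks $X'$ and $X$, the map
$\Map(X',X)\to\Map_\bB(\Phi X',\Phi X)$ is an equivalence.
\end{proposition}

\begin{proof}
If $X'$ has level $-1$, this is Proposition~\ref{prop:unit}, because $\Phi$
preserves disjoint unions. Otherwise choose an atlas of $X'$ whose \v Cech nerve
$X'_\bullet$ has lower level. By Theorem~\ref{thm:Phi}, the \v Cech nerve of
$\Phi X'_0\to\Phi X'$ is $\Phi X'_\bullet$. The fibre of this morphism is induced
by the atlas $\lambda X'_0\to\lambda X'$. Induction and
Proposition~\ref{prop:descent} give
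\[ \Map(X',X)\simeq\Tot\Map(X'_\bullet,X)\simeq
   \Tot\Map_\bB(\Phi X'_\bullet,\Phi X)\simeq\Map_\bB(\Phi X',\Phi X).\qedhere \]
\end{proof}

\subsection{Essential surjectivity of $\Phi$}

\begin{theorem}\label{thm:main}
Work in the smooth, real analytic or holomorphic setting, and let $n\ge0$. Then
$\Phi$ is an equivalence from the $\infty$-category of Lie superstacks of level
$n$ to that of super Harish-Chandra pairs of level $n$. The functor $\Psi$ is a
quasi-inverse.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:unit} and~\ref{prop:ff}, it remains to show that every
pair $\cE$ of level $n$ is $\Phi X$ for some $X$ of level $n$. Let $V[-1]$ be the
fibre of $\cE$. Choose an atlas $W\to V$ of level $-1$; if $n=0$, take an open
cover. After refining it, Propositions~\ref{prop:lift} and~\ref{prop:chart}(b)
give a morphism
\[ \cE_0=\coprod\nolimits_i\Phi T_i\longrightarrow\cE \]
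with fibre $W[-1]\to V[-1]$, where the $T_i$ are superdomains. Let $\cE_\bullet$
and $W_\bullet$ be the \v Cech nerves of $\cE_0\to\cE$ and of $W\to V$. The fibre
of $\cE_\bullet$ is $W_\bullet[-1]$.

Each $\cE_p$ has the form $\Phi X_p$ with $X_p$ of level $n-1$. For $n\ge1$ this
is the induction hypothesis. For $n=0$, the stack $\cE_p$ is the disjoint union of
the subobjects
$\Phi T_{i_0}\times_\cE\cdots\times_\cE\Phi T_{i_p}\subset\Phi T_{i_0}$. Such a
subobject has the same fibre as $\Phi T'$, for an open sub-superdomain
$T'\subset T_{i_0}$. The two coincide, because $\ast\to\bB$ is an epimorphism.

Since $\Phi$ is fully faithful, the $X_p$ form a simplicial object with
$\Phi X_\bullet\simeq\cE_\bullet$. Passing to fibres and using \eqref{eq:recover},
we find $\lambda X_\bullet\simeq W_\bullet$. By Lemma~\ref{lem:lambda}, the face
maps of $X_\bullet$ are submersions. The fully faithful functor $\Phi$ preserves
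pullbacks of submersions, and hence reflects them. So $X_\bullet$ is a groupoid
object, because $\cE_\bullet$ is one.

Put $X=|X_\bullet|$. For $n\ge1$, it has level $n$ and atlas $X_0$, by (S2). For
$n=0$, the object $\lambda X_\bullet$ is the nerve of an open cover. The inverse
function theorem then shows that $X_\bullet$ is a gluing datum for the $T_i$ along
open sub-superdomains. So $X$ is a supermanifold, covered by the $T_i$.

Both $\Phi X_0\to\Phi X$ and $\cE_0\to\cE$ have \v Cech nerve $\cE_\bullet$, and
Proposition~\ref{prop:descent} applies to both. Hence $\Phi X$ and $\cE$
corepresent the same functor $\Tot\Map_\bB(\cE_\bullet,-)$ on pairs. Therefore
$\Phi X\simeq\cE$.
\end{proof}

\section{Groups, groupoids and higher groups}\label{sec:cases}

Call an atlas \emph{ordinary} if its source is an ordinary manifold, viewed as a
supermanifold of odd dimension $0$ or as a vector bundle of rank $0$. Call a test
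space \emph{ordinary} if its algebra is even and lies in degree $0$. When there is
an ordinary atlas, no derived geometry is needed to state the theorem.

\subsection{Ordinary atlases}

\begin{proposition}\label{prop:ordinary}
Let $X$ have level $n$, and let $V=\lambda X$ have base $Y$. The ordinary atlases
of $X$ correspond to those of $V$. If one exists, then $V[-1]=\ul{\mathbf E}$ for
the VB-stack $\mathbf E=Y\times_VY$. Actions of $B\bG$ on such stacks, and
equivariant maps between them, can be computed on ordinary test spaces. On these,
$\ul{\mathbf E}$ is $n$-truncated.
\end{proposition}

\begin{proof}
For a domain $U$, the sheaves induced on $U$ by $X$, $V$ and $Y$ agree. This is
clear for charts and is preserved by colimits. Lemma~\ref{lem:lambda} now gives the
first claim. An ordinary atlas of $V$ is also an atlas of $Y$, so $Y\to V$ is a
submersion by (S3). Thus $V[-1]=\ul{\mathbf E}$, by
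Proposition~\ref{prop:points}(d).

Let $\mathcal K$ be the class of stacks generated under colimits by the $\bA(U;C)$
with $C$ even of degree $0$. Restriction to ordinary test spaces preserves limits
and colimits, and it identifies $\bA(U;C)$ with $h(U;C)$. By \eqref{eq:yoneda} it
does not change $\Map(P,Q)$ when $P\in\mathcal K$ and $Q$ is invariant. Finite
products of stacks $\ul{\mathbf E}$ and $B\bG$ are invariant and belong to
$\mathcal K$. Actions and equivariant maps are diagrams among such products, so
restriction does not change them either.

Finally, charts take discrete values on ordinary test spaces. By (S2) and
induction, $\ul V$ and $\ul Y$ take $n$-truncated values there. So does their
fibre product.
\end{proof}

\begin{corollary}\label{cor:ngroups}
The $\infty$-category of Lie $n$-supergroups is equivalent to that of VB-stacks
$V$ of level $n$, equipped with an atlas $\ast\to V$ and a weight-preserving
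action of $B\bG$ on the ordinary $n$-stack $\mathbf E=Y\times_VY$. \qed
\end{corollary}

\subsection{Supergroupoids over a manifold}

\begin{theorem}\label{thm:groupoids}
The category of Lie supergroupoids whose base is an ordinary manifold is
equivalent to the category of triples $(G_0,\fg_1,\sigma)$ of the following kind:
\begin{itemize}
\item $G_0\rightrightarrows M$ is a Lie groupoid, with Lie algebroid $\fg_0$;
\item $\fg_1\to M$ is a representation of $G_0$ on a vector bundle;
\item $\sigma:\fg_1\to\fg_0$ is a regular, fibrewise quadratic map over $M$, which
takes values in the kernel of the anchor and satisfies \eqref{eq:axioms}.
\end{itemize}
A morphism of triples is a groupoid morphism together with an equivariant bundle
map, compatible with the maps $\sigma$. When $M$ is a point, this is the usual
equivalence between Lie supergroups and super Harish-Chandra pairs.
\end{theorem}

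\begin{proof}
Apply Theorem~\ref{thm:main} and Proposition~\ref{prop:ordinary} with $n=1$,
keeping track of the atlas $M$. The nerve of $M\to V$ is a groupoid in vector
bundles whose bundle of objects is zero. Such a groupoid is a semidirect product
$G_0\ltimes\fg_1$. Here $\fg_1$ is the bundle of arrows restricted to the units,
and $G_0$ acts on it by conjugation with the zero section. Hence
$\mathbf E=[\fg_1/G_0]$.

An action of $B\bG$ on a $1$-truncated stack is a pointed map from $B^2\bG$ to a
$2$-truncated classifying stack. It is therefore a homomorphism
$\bG\to\Aut(\mathrm{id})$. A map is equivariant, in a unique way, exactly when it
intertwines these homomorphisms.

For $[\fg_1/G_0]$, such a homomorphism is a formal family $a(t,y)$ of arrows of
$G_0$, regular in $y\in\fg_1$. It lies in the isotropy group at the base point of
$y$, and it satisfies
\[ a(t+t',y)=a(t,y)\,a(t',y),\qquad a(t,y).y=y,\qquad
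   a(t,g.y)=g\,a(t,y)\,g^{-1}. \]
Preservation of weights means that the coefficient of $t^k$ is a polynomial in
$y$, homogeneous of degree $2k$. Isotropy groups are Lie groups, so the first
identity says that $a(t,y)=\exp(t\sigma(y))$. Here $\sigma$ is quadratic and
killed by the anchor. Conversely, for such a $\sigma$ this exponential is regular
in $y$. Indeed, it is the formal flow of a right-invariant vector field obtained
by extending $\sigma(y)$ in a local frame of $\fg_0$. The other two identities are
then equivalent to \eqref{eq:axioms}.

By Proposition~\ref{prop:points}(b), maps between the stacks $\ul{\mathbf E}$ are
maps of VB-stacks. Together with a compatible map of atlases, such a map is a
groupoid morphism with an equivariant bundle map. It intertwines the families $a$
exactly when it intertwines the maps $\sigma$.

It remains to identify $\sigma$ when $X=BG$. Under Theorem~\ref{thm:Phi}, the
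point $y$ corresponds to a homomorphism $\varphi:\Gamma\to G$ with
$\varphi(0,\theta)=1+\theta y$, and $a(t,y)=\varphi(t,0)$. By \eqref{eq:law},
\[ (1+\theta y)(1+\theta'y)=
   \big(1+\theta'\theta\,\sigma(y)\big)\big(1+(\theta+\theta')y\big). \]
In every Lie supergroup this relation holds with $\frac12[y,y]$ in place of
$\sigma(y)$ \cite[\S4.2]{ga}. So $\sigma(y)=\frac12[y,y]$.
\end{proof}

Since quasi-inverses are unique, $\Psi$ agrees on groups with both functors
$\Psi^\circ$ and $\Psi^e$ of \cite{ga}.

\begin{example}\label{ex:cubic}
Let $W_0$ and $W_1$ be vector spaces, and let $V=BW_0\times B^2W_1$, with base a
point. Then $\mathbf E=W_0\times BW_1$ is $1$-truncated. An action of $B\bG$ is a
weight-preserving map $\bG\times W_0\to W_1$ which is additive in $t$. It thus has
the form $t\,c(y)$ with $c$ cubic. So the Lie $2$-supergroups with linearization
identified with $V$ correspond to the cubic maps $c:W_0\to W_1$. All of them have
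trivial reduced group.
\end{example}

\subsection{A finite description for higher groups}

Keep the notation of Proposition~\ref{prop:ordinary}, and assume that $X$ has an
ordinary atlas. Let $A$ be a finite-dimensional even test algebra over a point.
Let $\mathcal H(A)$ be the space of endomorphisms of $\ul{\mathbf E}\times(\ast,A)$
over $(\ast,A)$, with an identification of their restriction to $\ul{\mathbf E}$
with the identity. Then
\[ \fX_w=\mathcal H(\K\oplus\K(-w)) \]
is the space of \emph{vector fields of weight $w$} on the ordinary stack
$\mathbf E$. It is $n$-truncated.

\begin{theorem}\label{thm:finite}
There are spaces $\cA_0=\ast,\cA_1,\cA_2,\dots$ and fibre sequences
\[ \cA_j\longrightarrow\cA_{j-1}\longrightarrow\Omega^{2j-2}\,\fX_{2j} \]
such that $\cA_{\lfloor n/2\rfloor+1}$ is the space of actions of $B\bG$ on
$\ul{\mathbf E}$.
\end{theorem}

\begin{proof}
The space $\mathcal H(A)$ is the fibre at the identity of
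$\Map(\ul{\mathbf E},\ul{\mathbf E}[-\otimes A])\to
\Map(\ul{\mathbf E},\ul{\mathbf E})$. So $\mathcal H$ is cohesive in $A$. For $A$
of degree $0$, it can be computed on ordinary test spaces, by the proof of
Proposition~\ref{prop:ordinary}.

Composition makes $\mathcal H(A)$ a monoid. It is a group when $A=\K\oplus I$,
since it is then the loop space of the monoid $\mathcal H(\K\oplus I[1])$. By
\eqref{eq:cone} and induction it is always a group.

Actions are pointed maps from $\bB=|\bA(L^\bullet)|$ to $B\Aut(\ul{\mathbf E})$.
Computing on ordinary test spaces, we find that they form the space
\[ \lim\nolimits_j\cA_j,\qquad\text{where }\
   \cA_j=\Tot B\mathcal H(\Sym^{\le j}L^\bullet). \]
Put $I^\bullet=\Sym^jL^\bullet$. By \eqref{eq:cone} there are fibre sequences of
groups
\[ \mathcal H(\Sym^{\le j}L^p)\to\mathcal H(\Sym^{\le j-1}L^p)\to
   \mathcal H(\K\oplus I^p[1])\simeq\Omega\mathcal H(\K\oplus I^p[2]). \]
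After delooping, they identify $B\mathcal H(\Sym^{\le j}L^p)$ with the base
component of the fibre $Z^p$ of
\[ B\mathcal H(\Sym^{\le j-1}L^p)\longrightarrow\mathcal H(\K\oplus I^p[2]). \]
The space $Z^0$ is a point. So every point of $\Tot Z^\bullet$ maps into the base
component of each $Z^p$, and $\cA_j\simeq\Tot Z^\bullet$.

By \eqref{eq:EZ}, $H(I^\bullet)=\K u^j$, of degree $2j$ and weight $-2j$. The
argument of Lemma~\ref{lem:tower}(b) then gives
$\Tot\mathcal H(\K\oplus I^\bullet[2])\simeq\Omega^{2j-2}\fX_{2j}$. This space is
contractible when $2j-2>n$, so the tower is constant from
$j=\lfloor n/2\rfloor+1$ on.
\end{proof}

For $n=1$ the only datum is $\sigma\in\pi_1\fX_2$, as in
Theorem~\ref{thm:groupoids}. For $n=2$, a Lie $2$-supergroup with linearization $V$
is given by a point of $\Omega\fX_2$, subject to the vanishing of a single class in
$\pi_2\fX_4$.

\end{document}
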